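# Descent without a Clock: Semi-Streaming Matching under Adversarial Injections

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider single-pass maximum matching under *adversarial injections*. The good edges of an $n$-vertex graph arrive in uniformly random order, and an adversary inserts any number of noise edges among them. The algorithm cannot tell the two kinds apart, and it competes with the best matching of good edges. Garg, Kale, Rohwedder and Svensson (ICALP 2020) introduced this model, obtained the ratio $1/2+\gamma$ for a small constant $\gamma$, and asked whether the guarantees of random order survive injections.

Our algorithm resembles the Repeated Descent routine of Charalampopoulos, Fotakis and Tolias (2026), with memory in the role of the budget. It gives a $(2/3-\varepsilon)$-approximation in general graphs that stores $O(n/\varepsilon^9)$ edges. The same ratio holds for weighted matching with $O_\varepsilon(n\log n)$ edges. We also prove that the ratio $0.971$ requires $n^{1+\Omega(1/\log\log n)}$ bits of memory. Random order was recently shown to admit the ratio $1-\varepsilon$, so for semi-streaming matching the answer to the question of Garg et al. is no.

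## 1 Introduction

In the semi-streaming model of Feigenbaum et al. [FKM+05], the edges of an $n$-vertex graph arrive one at a time. The algorithm reads them once, uses $n\cdot\mathrm{polylog}\,n$ bits of memory, and must output a large matching.

The best ratio depends on the arrival order, and both classical cases were resolved this year. For adversarial order, Assadi, Jiang and Xiang [AJX26] proved that no constant above the greedy ratio $1/2$ is possible. For uniformly random order, Farhadi, Hajiaghayi and Mahdavi [FHM26] gave a $(1-\varepsilon)$-approximation.

Random-order algorithms typically treat a prefix of the stream as a fair sample of the rest, and corrupted input invalidates this. Garg, Kale, Rohwedder and Svensson [GKRS20] therefore proposed the model of *adversarial injections*. Only the *good* edges are shuffled. An adversary, who does not see the shuffle, inserts *noise* edges wherever it likes. The algorithm may use any edge, and it is compared with the best matching of good edges. Their motivating question was whether the guarantees of random order can be kept in this model.

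Their paper is the closest work to ours. It gives the ratio $1/2+\gamma$ for unweighted matching. To our knowledge, this ratio has not been improved, nothing above $1/2$ is known for weighted matching, and no constant below $1$ has been ruled out. We make progress on all three points.

| Arrival order | Achievable | Impossible |
|---|---|---|
| Adversarial | $1/2$ | $1/2+\varepsilon$ [AJX26] |
| Injections, earlier work | $1/2+\gamma$ [GKRS20] | |
| **Injections, this paper** | $2/3-\varepsilon$, also weighted | $0.971$ |
| Random | $1-\varepsilon$ [FHM26] | |

The three orders thus have three different optimal ratios. We do not determine the exact ratio under injections.

### 1.1 Technical Overview and Contribution

Our algorithm resembles *Repeated Descent* (ReD), which Charalampopoulos, Fotakis and Tolias [CFT26] designed for posted-price procurement. Earlier mechanisms searched for a good price and then committed to it. ReD never commits: its price descends until it succeeds, and each success starts a new descent. Two properties make this work.

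1. *Feasibility by design.* Each price level is paired with an amount of input that matches its cost, so no input can exhaust the budget.
2. *A win–win analysis.* Every stretch of the input either produces successes or is met with prices that certify value. Random order serves only to spread the optimal solution across these stretches.

The $(2/3-\varepsilon)$ random-order algorithm of Bernstein [Ber20] is of the search-and-commit kind. It adjusts a sparse subgraph until a long stretch of the stream leaves it unchanged. It then freezes the subgraph and stores every later edge whose endpoints have low degree in it. Injections can prolong the first phase until most good edges have passed, or flood the second phase with edges.

We replace the two phases by a process with the two properties of ReD. Each vertex has a price, proportional to its degree in an auxiliary graph $H$. An arriving edge is *bought*, that is, stored, when the prices of its endpoints sum to less than $1-\varepsilon$. A purchase may raise these two prices. This triggers a *descent*, which lowers prices until no edge of $H$ is overpriced.

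The halving schedule of ReD counts arrivals, and here the adversary controls that count. We count purchases instead. A bought edge enters $H$ with probability $\varepsilon$, so each price vector lasts for $1/\varepsilon$ purchases on average. A potential function bounds the number of price vectors on every input.

This pacing has a second effect, which is the main new point of the analysis. Most optimal edges would not enter $H$ even if they were bought. The entire price trajectory is therefore independent of the order of these edges, and each of them meets the prices at a uniformly random point of a fixed trajectory.

At each point we obtain a win–win: either many optimal edges would be bought, or the edges of $H$ that support the prices contain a large and thinly spread fractional matching. We average these fractional matchings over the trajectory and round the result.

**Theorem 1.1.** *For every $\varepsilon>0$ there is a single-pass algorithm for maximum matching in general graphs under adversarial injections that has ratio $2/3-\varepsilon$ and stores $O(n/\varepsilon^9)$ edges.*

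The algorithm does not need to know the length of the stream or the number of good edges. Its analysis rests on linear programming duality, and it extends to weights once each vertex is given one price per unit of weight.

**Theorem 1.2.** *For every $\varepsilon>0$ there is a single-pass algorithm for maximum-weight matching in general graphs under adversarial injections that has ratio $2/3-\varepsilon$ and stores $O_\varepsilon(n\log n)$ edges.*

For the lower bound we start from the construction of Goel, Kapralov and Khanna [GKK12]. It hides one induced matching among many, and pendant edges reveal which one matters. Under a shuffle, some pendant edges come early and give the secret away. Our adversary masks them with fake pendant edges during the first fifth of the stream. The fake edges help the algorithm, but not enough to make up for the hidden edges that it misses in the meantime.

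**Theorem 1.3.** *Every single-pass algorithm with ratio at least $0.971$ under adversarial injections needs $n^{1+\Omega(1/\log\log n)}$ bits of memory for infinitely many $n$, even on unweighted bipartite graphs.*

### 1.2 Further Related Work

**Random-order matching.** Konrad, Magniez and Mathieu [KMM12] were the first to beat $1/2$. After [Ber20], Assadi and Behnezhad [AB21] went slightly above $2/3$ and ruled out the ratio $1-\Theta(1/\log n)$. Hashemi and Wrzos-Kaminska [HW24] extended $2/3-\varepsilon$ to weighted graphs. In adversarial order, the ratio $1/2-\varepsilon$ for weighted graphs is due to Paz and Schwartzman [PS17].

**Semi-random arrivals.** In the Byzantine model [BGSZ20, AGMS22], good elements arrive at independent uniform times and the algorithm sees these times. The injection model has no such clock and is at least as hard [GKRS20]. Our lower bound holds in both models.

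**Tools from earlier work.** The graph $H$, its update rules and its potential come from the edge-degree constrained subgraphs of Bernstein and Stein [BS15], as used in [Ber20]. Lemma 3.4 is a version, tolerant of uncovered edges, of the counting argument of Assadi and Bernstein [AB19]. Bounding stored edges through a sample is in the spirit of filtering [LMSV11].

Our rounding follows a scheme from stochastic matching, in which heavy edges are chosen first and light edges are rescaled [BDH20]. Azarmehr and Behnezhad [AzB23] used related fractional matchings to analyze Bernstein's algorithm. For weights we use graph unfolding [KLST01, BDL21] and the weight classes of Gupta and Peng [GP13].

## 2 Preliminaries

Graphs are simple, have vertex set $V$ with $|V|=n$, and carry positive edge weights $w$. In the unweighted problem, $w\equiv1$. We write $\nu(F)$ for the maximum weight of a matching in an edge set $F$, and $d_H(v)$ for the degree of $v$ in $H$.

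**Adversarial injections.** The adversary chooses disjoint sets $E_{\rm good}$ and $E_{\rm noise}$. It fixes a sequence consisting of the noise edges and $|E_{\rm good}|$ empty *slots*. The good edges then fill the slots by a uniformly random bijection.

**Approximation ratio.** Let $\mathrm{OPT}=\nu(E_{\rm good})$. Let $\mathrm{ALG}$ be the weight of the output, or $0$ if the output is not a matching of streamed edges. An algorithm has ratio $\alpha$ if $\mathbb E[\mathrm{ALG}]\ge\alpha\,\mathrm{OPT}$ on every instance. The expectation is over the shuffle and the algorithm's coins.

**Fractional matchings.** A fractional matching is a vector $x\ge0$ on the edges whose load $\sum_{e\ni v}x_e$ is at most $1$ at every vertex $v$. Its weight is $w(x)=\sum_e w_ex_e$. We need two standard facts.

**Lemma 2.1.** *If $x$ is a fractional matching on $F$ with all entries at most $\varepsilon$, then $\nu(F)\ge(1-\varepsilon)w(x)$.*

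*Proof.* By Edmonds' theorem [Edm65], a fractional matching is a convex combination of matchings if it puts total mass at most $(s-1)/2$ inside every vertex set of odd size $s$. The mass of $x$ inside such a set is at most $\min\{s/2,\ \varepsilon s(s-1)/2\}$. This is at most $(1+\varepsilon)(s-1)/2$, by the first term if $s\ge1+1/\varepsilon$ and by the second term otherwise. So the theorem applies to $x/(1+\varepsilon)$. ∎

The *double cover* $F^\circ$ of an edge set $F$ has two vertices $v^0,v^1$ for each $v\in V$. It has edges $u^0v^1$ and $u^1v^0$, both of weight $w_{uv}$, for each $uv\in F$. It is bipartite and preserves degrees.

**Lemma 2.2.** *Let $F$ and $U$ be disjoint edge sets with integer weights, and let $\kappa>0$. There are a fractional matching $x$ on $F\cup U$, with $x_h\le\kappa$ for all $h\in F$, and nonnegative integers $\alpha_a$ on the vertices of the double cover, such that $\alpha_a+\alpha_b\ge w_{ab}$ for all $ab\in U^\circ$ and*

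$$2w(x)=\sum_a\alpha_a+\kappa\sum_{ab\in F^\circ}(w_{ab}-\alpha_a-\alpha_b)^+.$$

*Proof.* Maximize the weight of a fractional matching on $F^\circ\cup U^\circ$ with entries at most $\kappa$ on $F^\circ$. The dual program minimizes the right-hand side above, subject to the stated constraints on $\alpha$. Its matrix is a bipartite incidence matrix extended by unit vectors, so it is totally unimodular. As the weights are integers, the dual has an integral optimum. Let $x_e$ be the average of the optimal primal values on the two copies of $e$. ∎

## 3 Unweighted Matchings

This section presents the routine PriceDescent and proves the following statement. Theorem 1.1 follows by rescaling $\varepsilon$.

**Theorem 3.1.** *For $0<\varepsilon\le1/10$, PriceDescent has ratio $2/3-6\varepsilon$ and stores $O(n/\varepsilon^9)$ edges.*

The parameters involve a bound $W$ on the weights, which equals $1$ until Section 4:

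$$\beta=\lceil20W\varepsilon^{-7}\rceil,\qquad \kappa=\frac4{\varepsilon\beta}\le\frac{\varepsilon^6}{5W},\qquad T=\frac{nW\beta}{4\varepsilon},\qquad Q=\Big\lceil\frac{2T}\varepsilon\Big\rceil.$$

### 3.1 The Routine PriceDescent

The routine keeps a set $X$ of bought edges and a subgraph $H\subseteq X$. The price of a vertex is $p(v)=d_H(v)/\beta$. An edge $uv$ is *underpriced* if $p(u)+p(v)<1-\varepsilon$, and *overpriced* if $p(u)+p(v)>1$.

```
Algorithm 1: PriceDescent
X ← ∅,  H ← ∅
for each arriving edge e, as long as |X| < Q:
    if e is underpriced:
        add e to X                                (purchase)
        with probability ε:
            add e to H
            while H contains an overpriced edge:  (descent)
                delete one such edge from H
return a maximum matching of X
```

The deleted edge is chosen by a fixed order on vertex pairs, and it remains in $X$. Between arrivals, $H$ satisfies

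$$d_H(u)+d_H(v)\le\beta\qquad\text{for every }uv\in H.\tag{1}$$

### 3.2 Memory Feasibility

The cap $Q$ bounds the memory outright. We show that the routine almost never reaches it, whatever the arrival order. Call the routine without the cap the *free run*.

**Lemma 3.2.** *For every arrival order, at most $T$ edges ever enter $H$. The free run buys $Q$ or more edges with probability at most $e^{-T/4}$.*

*Proof.* Let

$$\Phi=(2\beta-1)|H|-\sum_v d_H(v)^2=\sum_v d_H(v)\big(\beta-\tfrac12-d_H(v)\big).$$

Initially $\Phi=0$, and always $\Phi\le n\beta^2/4$. Let $D$ be the degree sum of an edge just before it is inserted or deleted.

An insertion has $D<(1-\varepsilon)\beta$, so it raises $\Phi$ by $2\beta-2D-3\ge\varepsilon\beta$. A deletion has $D\ge\beta+1$, so it raises $\Phi$ by $2D-2\beta-1\ge1$. Hence there are at most $n\beta/(4\varepsilon)=T$ insertions.

Every purchase tosses a fresh coin. If there are $Q$ purchases, then at most $T$ of the first $Q$ coins came up heads, although their expected number is at least $2T$. A Chernoff bound finishes the proof. ∎

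### 3.3 Analysis Outline

We analyze the free run and account for the cap at the end. There are three steps.

1. We isolate most of an optimal matching and show that its order has no effect on the prices.
2. For each slot, we find a fractional matching of ratio $2/3-\varepsilon$. It uses only edges of the current graph $H$ and optimal edges that would be bought in that slot.
3. We round the average of these fractional matchings to a matching of bought edges.

### 3.4 Slots, Benchmark Set and Independence

For the analysis, toss the coin of every edge in advance. Call an edge *active* if it would enter $H$ when bought, and *passive* otherwise.

Fix an optimal matching $M^*\subseteq E_{\rm good}$. The *benchmark* $M$ is the set of passive edges of $M^*$. Thus $\mathbb E[w(M)]=(1-\varepsilon)\mathrm{OPT}$.

Condition on all coins and on the positions of all good edges outside $M$. Let $m=|M|$, and number the remaining slots $1,\dots,m$. Let $\sigma(e)$ be the slot of $e\in M$. Let $H_s$ be the graph $H$ just before slot $s$, and let $U_s\subseteq M$ be the set of benchmark edges that are underpriced with respect to $H_s$.

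**Lemma 3.3.** *Under this conditioning, $\sigma$ is a uniformly random bijection, and the sets $H_s$ and $U_s$ do not depend on $\sigma$. At the end of the free run, $X$ contains $F:=\bigcup_sH_s$ and every $e\in M$ with $e\in U_{\sigma(e)}$. Moreover, $F\cap M=\emptyset$.*

*Proof.* The coins are independent of the shuffle. A uniform bijection stays uniform on the remaining elements when some of its values are fixed.

The graph $H$ changes only when an active edge arrives, and the change depends only on $H$ and that edge. The conditioning fixes the positions of all active edges, so it determines every $H_s$ and hence every $U_s$.

The last two claims follow from the purchase rule and from the fact that $H$ contains only active edges. ∎

### 3.5 Counting Lemma

The next lemma is the win–win. If a small vertex set touches all underpriced benchmark edges, then the benchmark edges that it misses have high prices. Those prices are supported by more edges of $H$ than the set can touch.

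**Lemma 3.4.** *Let $H$ be any graph satisfying (1), and let $M$ be a matching on the same vertices. Let $C$ be a vertex set that touches every underpriced edge of $M$. Let $J$ be the set of edges of $H$ with no endpoint in $C$. Then*

$$|C|+\kappa|J|\ge(2/3-\varepsilon)|M|.$$

*Proof.* Write $m=|M|$ and suppose that the inequality fails. Then $|C|<(2/3-\varepsilon)m$ and $|J|<\varepsilon\beta m/6$.

Let $B$ be the set of edges of $M$ with no endpoint in $C$, and let $S$ be their set of endpoints. Then $|B|\ge m-|C|>m/3$ and $|S|=2|B|$. No edge of $B$ is underpriced, so $\sum_{v\in S}d_H(v)\ge(1-\varepsilon)\beta|B|$.

Let $K$ be the set of edges of $H$ between $S$ and $C$. Every other edge of $H$ at $S$ lies in $J$ and is counted at most twice in this sum. Therefore

$$|K|\ge(1-\varepsilon)\beta|B|-2|J|>(1-2\varepsilon)\beta|B|.\tag{2}$$

In particular, $K$ and $C$ are nonempty. By (1) and the Cauchy–Schwarz inequality,

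$$\beta|K|\ge\sum_{uv\in K}\big(d_K(u)+d_K(v)\big)=\sum_{v\in S}d_K(v)^2+\sum_{v\in C}d_K(v)^2\ge\frac{|K|^2}{2|B|}+\frac{|K|^2}{|C|}.$$

It follows that

$$\frac{|K|}{\beta|B|}\le\frac{2|C|}{2|B|+|C|}\le\frac{2|C|}{2m-|C|}<\frac{4/3-2\varepsilon}{4/3+\varepsilon}\le1-2\varepsilon,$$

where the last step uses $\varepsilon\le1/6$. This contradicts (2). ∎

### 3.6 Combining Counting and Duality

**Lemma 3.5.** *For every slot $s$ there is a fractional matching $x^s$ on $H_s\cup U_s$ with $w(x^s)\ge(2/3-\varepsilon)w(M)$ and $x^s_h\le\kappa$ for all $h\in H_s$.*

*Proof.* Apply Lemma 2.2 to $H_s$ and $U_s$, obtaining $x^s$ and $\alpha$. Let $C=\{a:\alpha_a\ge1\}$, and let $J$ be the set of edges of $H_s^\circ$ that $C$ misses. Then $2w(x^s)\ge|C|+\kappa|J|$.

The graph $H_s^\circ$ satisfies (1). The matching $M^\circ$ has $2m$ edges, and its underpriced edges are those of $U_s^\circ$, all of which $C$ touches. Lemma 3.4 gives $|C|+\kappa|J|\ge(2/3-\varepsilon)\,2m$. ∎

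### 3.7 Value Recovery

No single $x^s$ is supported on bought edges, since only one benchmark edge arrives in slot $s$. In the average of the $x^s$, however, the mass of a benchmark edge is at most its probability of being bought, and all other entries are tiny. This suffices for rounding. We state the lemma with weights and prove it in Appendix A.

**Lemma 3.6.** *Let all weights lie in $[1,W]$, and let $\kappa\le\varepsilon^6/(5W)$. Let $M$ be a matching with $m\ge1$ edges, and let $F$ be an edge set disjoint from $M$. Let $x^1,\dots,x^m$ be fixed fractional matchings on $F\cup M$, each of weight at least $(2/3-\varepsilon)w(M)$ and with entries at most $\kappa$ on $F$.*

*For a uniformly random bijection $\sigma:M\to[m]$, let $R=\{e\in M:x_e^{\sigma(e)}>0\}$. Then*

$$\mathbb E[\nu(F\cup R)]\ge(2/3-4\varepsilon)\,w(M).$$

*Proof of Theorem 3.1.* The routine stores at most $Q=O(n/\varepsilon^9)$ edges. For the ratio we may assume $\mathrm{OPT}\ge1$.

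Under the conditioning of Section 3.4, the vectors of Lemma 3.5 are fixed, and Lemma 3.3 shows that $F\cup R\subseteq X$. By Lemma 3.6, the free run has conditional expected value at least $(2/3-4\varepsilon)w(M)$. This is trivial if $M$ is empty. Removing the conditioning gives at least $(2/3-4\varepsilon)(1-\varepsilon)\mathrm{OPT}$.

The capped and free runs agree unless the cap is reached. Every matching has weight at most $nW/2$, and $T/4\ge nW/\varepsilon$. By Lemma 3.2, the cap costs at most $(nW/2)e^{-nW/\varepsilon}\le\varepsilon/2$ in expectation. Altogether, $\mathbb E[\mathrm{ALG}]\ge(2/3-6\varepsilon)\mathrm{OPT}$. ∎

## 4 Extension to Weighted Matchings

### 4.1 Bounded Integer Weights

Suppose that the weights lie in $\{1,\dots,W\}$. The *unfolded graph* has vertices $(v,i)$ for $v\in V$ and $i\in[W]$. An edge $uv$ of weight $w$ has $w$ unweighted *copies*, joining $(u,i)$ to $(v,w+1-i)$ for $i=1,\dots,w$. The copies of the edges of a matching $M$ form a matching $\widehat M$ of size $w(M)$.

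The weighted routine keeps $H$, and hence the prices, in the unfolded graph. It buys an arriving edge if some copy of it is underpriced. Then, with probability $\varepsilon$, it inserts one underpriced copy into $H$, chosen by a fixed order, and runs a descent. It returns a maximum-weight matching of the bought edges.

**Theorem 4.1.** *For $0<\varepsilon\le1/10$, the weighted routine has ratio $2/3-6\varepsilon$ and stores $O(nW^2/\varepsilon^9)$ edges.*

*Proof.* Lemma 3.2 holds with $nW$ vertices in place of $n$. Let $F_s$ be the set of edges with a copy in $H_s$; each such edge has exactly one copy there. Let $U_s$ be the set of benchmark edges with an underpriced copy. Lemma 3.3 holds with $F=\bigcup_sF_s$, by the same proof.

It remains to prove Lemma 3.5 with $F_s$ in place of $H_s$. Apply Lemma 2.2 to $F_s$ and $U_s$, obtaining $x^s$ and $\alpha$. Unfolding commutes with taking the double cover. In the unfolded double cover, let

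$$C=\{(a,i):1\le i\le\min\{\alpha_a,W\}\},$$

so that $|C|\le\sum_a\alpha_a$.

If $C$ misses the copy joining $(a,i)$ to $(b,w_{ab}+1-i)$, then $\alpha_a\le i-1$ and $\alpha_b\le w_{ab}-i$. In that case $w_{ab}-\alpha_a-\alpha_b\ge1$. This has two consequences:

- $C$ touches all copies of edges of $U_s^\circ$, and therefore all underpriced edges of $\widehat M^\circ$.
- The set $J$ of edges of $H_s^\circ$ missed by $C$ satisfies $|J|\le\sum_{ab\in F_s^\circ}(w_{ab}-\alpha_a-\alpha_b)^+$.

Lemma 3.4, applied to $H_s^\circ$ and $\widehat M^\circ$, now gives

$$2w(x^s)\ge|C|+\kappa|J|\ge(2/3-\varepsilon)\,2w(M).$$

The proof of Theorem 3.1 then applies unchanged. ∎

### 4.2 Arbitrary Weights

*Proof of Theorem 1.2.* Let $k=\lceil1/\varepsilon\rceil$, and draw $r$ uniformly from $\{0,\dots,k-1\}$. For each integer $g$, let $u_g=k^{r+gk}$. *Group* $g$ consists of the edges with weight in $[ku_g,u_{g+1})$. An edge belongs to no group with probability $1/k\le\varepsilon$.

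For each group, run the routine of Theorem 4.1 with $W=k^k$ on the weights $\lfloor w/u_g\rfloor$, starting when its first edge arrives. This rounding loses at most an $\varepsilon$ fraction of each weight.

Also keep the heaviest edge seen so far, of weight $w_{\max}$. Permanently *retire* group $g$ and free its memory once $u_{g+1}\le\varepsilon w_{\max}/n$. At any time $O_\varepsilon(\log n)$ groups are running, which gives the memory bound. The output is a maximum-weight matching of all edges held at the end.

The final value of $w_{\max}$ does not depend on the shuffle. If it is at least $\mathrm{OPT}$, we are done. Otherwise, the edges of $M^*$ in retired groups have total weight at most $\varepsilon\,\mathrm{OPT}$.

Fix $r$ and a group $g$ that is never retired. Given the positions of all edges outside the group, its substream is an instance of the injection model. Let $N_g$ be the matching found for this group. Applying Theorem 4.1 to each such group and averaging over $r$, we get

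$$\mathbb E\Big[\sum_gw(N_g)\Big]\ge(2/3-6\varepsilon)(1-\varepsilon)(1-2\varepsilon)\,\mathrm{OPT}.$$

Merge the matchings $N_g$ greedily, from the heaviest group down. A kept edge $e$ of group $g$ blocks at most two edges from each lighter group. Their total weight is at most $2(u_g+u_{g-1}+\cdots)\le4u_g\le4\varepsilon w_e$. So the merged matching has weight at least $\sum_gw(N_g)/(1+4\varepsilon)$. Rescaling $\varepsilon$ completes the proof. ∎

## 5 Lower Bound

We now prove Theorem 1.3. The algorithm may use unlimited computation and free random bits. We rely on the following Ruzsa–Szemerédi graphs. A matching is *induced* if the graph has no other edge between its endpoints.

**Theorem 5.1** ([GKK12], building on [FLN+02]). *For every constant $\delta>0$ and infinitely many $N$, there is a bipartite graph with $N$ vertices on each side whose edges can be partitioned into $t=N^{\Omega_\delta(1/\log\log N)}$ induced matchings, each of size at least $(1/2-\delta)N$.*

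**Lower bound instance.** Let $\delta=10^{-4}$ and $\tau=1/5$. By deleting edges, we may assume that the induced matchings $M_1,\dots,M_t$ all have size $r=\lceil(1/2-\delta)N\rceil$. Call their edges *core edges*, and call the $2N$ vertices of the graph *core vertices*. Give each core vertex $v$ a new private neighbor $v'$, and call $vv'$ a *pendant edge*. The resulting graph is bipartite and has $n=4N$ vertices.

Draw $J$ uniformly from $[t]$, and let $S$ be the set of endpoints of $M_J$. All further choices are independent.

- *Good edges.* Every pendant edge $vv'$ with $v\notin S$ is good. Each edge of $M_J$ is good with probability $1-\delta$ and absent otherwise. Each good edge receives a uniform time in $[0,1]$.
- *Noise edges.* Each core edge outside $M_J$ is present with probability $(1-\delta)\tau$. Each pendant edge $vv'$ with $v\in S$ is present with probability $\tau$. Each noise edge receives a uniform time in $[0,\tau]$.

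Edges arrive in order of time. Condition on the two edge sets, the times of the noise edges, and the unordered set of times of the good edges. The good edges then fill their positions by a uniform bijection. So this is a distribution over valid instances.

The good edges form a matching, and hence

$$\mathbb E[\mathrm{OPT}]=2N-2r+(1-\delta)r.\tag{3}$$

**Lower bound analysis.** Call a streamed edge *early* if its time is at most $\tau$, and *late* otherwise.

For every value of $J$, each core edge is early with probability $(1-\delta)\tau$ and each pendant edge is early with probability $\tau$. These events are independent, and the early times are independent and uniform in $[0,\tau]$. Consequently, *the early stream is independent of $J$*.

Let $\Lambda$ be the set of late edges of $M_J$. Let $\mathcal E$ be the event that the output contains at least $\delta r$ edges of $M_J\setminus\Lambda$ and that all of them are early. An algorithm that does not know $J$ cannot favor $M_J$ in its memory. The next lemma makes this precise, and Appendix B proves it.

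**Lemma 5.2.** *If the algorithm uses $o(rt)$ bits of memory, then $\Pr[\mathcal E]=o(1)$.*

**Lemma 5.3.** *Every algorithm satisfies $\mathbb E[\mathrm{ALG}]\le2N-2r+(0.912+\delta+\Pr[\mathcal E])\,r$.*

*Proof.* Suppose that the output $O$ is a matching of streamed edges. At most $2N-2r$ of its edges touch a core vertex outside $S$. Since $M_J$ is induced, every other edge of $O$ lies in $M_J$ or is a pendant edge at $S$. Pendant edges at $S$ can only be early.

Let $Y_v$ indicate that $vv'$ is early. For $ab\in M_J$, the number of edges of $O$ among $ab$, $aa'$ and $bb'$ is at most

$$Y_a+Y_b+\mathbf 1[Y_a=Y_b=0,\ ab\in\Lambda]+\mathbf 1[ab\in O\setminus\Lambda].$$

The first three terms have total expectation at most $2\tau+(1-\tau)^3=0.912$.

All edges of $M_J$ in $O\setminus\Lambda$ are early. So the last term, summed over $M_J$, is at most $\delta r$ unless $\mathcal E$ occurs, and it is always at most $r$. An invalid output contributes nothing to $\mathrm{ALG}$. ∎

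*Proof of Theorem 1.3.* We have $(2N-2r)/r\le2+9\delta$. For an algorithm with $o(rt)$ bits, equation (3) and Lemmas 5.2 and 5.3 give

$$\frac{\mathbb E[\mathrm{ALG}]}{\mathbb E[\mathrm{OPT}]}\le\frac{2.912+10\delta+o(1)}{3+8\delta}<0.971$$

for large $N$. The ratio is therefore below $0.971$ on some instance. Finally, $rt=n^{1+\Omega(1/\log\log n)}$. ∎

**Remark 5.4.** The proof also applies when the algorithm sees the arrival times, as in the Byzantine model. It extends as well to algorithms that know the length of the stream. For this, discard matchings until $t\le\sqrt N$. Then pad the end of every stream to length $(t+2)N$, using noise edges from a copy of $K_{t+2,N}$ on new vertices. This raises $\mathrm{ALG}$ by at most $t+2=o(N)$, and the padding can be simulated in Appendix B because the number of early edges is recorded there.

## 6 Conclusion

Injections cost a constant factor in semi-streaming matching: the ratio $1-\varepsilon$ of random order cannot be kept. They nevertheless leave room for $2/3-\varepsilon$, in general graphs and with weights. The algorithm resembles Repeated Descent. It never settles on a set of prices, it ties the movement of prices to the resource it spends, and it extracts value from the whole trajectory.

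The exact ratio lies between $2/3$ and $0.971$ and remains open. Our analysis keeps the prices independent of most good edges. A better ratio may require prices that learn from those edges.

## Appendix A. Proof of Lemma 3.6

Scale each $x^s$ down so that its weight is exactly $(2/3-\varepsilon)w(M)$. Let $x=\frac1m\sum_sx^s$, and write $x_M$ and $x_F$ for its restrictions to $M$ and $F$. Let $\ell_v$ be the load of $x_F$ at $v$. Since all weights are at least $1$, we have $m\le w(M)$ and $\sum_v\ell_v\le2w(M)$.

**Selecting benchmark edges.** Put $\varphi_e(s)=(1-\varepsilon)x_e^s$. Given $\sigma$, select each $e\in M$ independently with probability $\varphi_e(\sigma(e))$. Every selected edge lies in $R$. The edge $e$ is selected with overall probability $a_e=(1-\varepsilon)x_e$, so the selected edges have expected weight $(1-\varepsilon)w(x_M)$.

Let $I_v$ indicate that $v$ is not on a selected edge, and let $b_v=\mathbb E[I_v]$. Then $b_v=1-a_e$ if $v\in e\in M$, and $b_v=1$ otherwise. In both cases $b_v\ge\varepsilon$ and $b_v\ge\ell_v$. Put $Z_v=I_v/b_v$, which has mean $1$ and is at most $1/\varepsilon$.

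For distinct $e,e'\in M$, the covariance of their selection indicators is

$$\frac{m^2a_ea_{e'}-\sum_s\varphi_e(s)\varphi_{e'}(s)}{m(m-1)}-a_ea_{e'}=\frac{a_ea_{e'}-\frac1m\sum_s\varphi_e(s)\varphi_{e'}(s)}{m-1}.$$

Its absolute value is at most $1/(m-1)$.

Let $u$ be an endpoint of $e\in M$. If $u'$ is one of the two endpoints of $e$, then $\mathrm{Cov}(Z_u,Z_{u'})=\mathrm{Var}(Z_u)\le1/\varepsilon$. Each of the other $2(m-1)$ vertices of $M$ gives a covariance of absolute value at most $1/((m-1)\varepsilon^2)$. For vertices outside $M$, the variable $Z$ is constant. Hence

$$\sum_{u'\in V}|\mathrm{Cov}(Z_u,Z_{u'})|\le\frac3{\varepsilon^2}\qquad\text{for every }u\in V.\tag{4}$$

**Rescaling the other edges.** For $uv\in F$, put $z_{uv}=(1-\varepsilon)x_{uv}Z_uZ_v$. The support of $z$ avoids the selected edges, and its entries are at most $\kappa/\varepsilon^2\le\varepsilon$.

We have $\mathbb E[Z_uZ_v]=1+\mathrm{Cov}(Z_u,Z_v)$, and only pairs of vertices of $M$ have nonzero covariance. By (4),

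$$\mathbb E[w(z)]\ge(1-\varepsilon)w(x_F)-W\kappa\cdot\frac{3m}{\varepsilon^2}\ge(1-\varepsilon)w(x_F)-\varepsilon^4w(M).$$

**Removing overloads.** The load of $z$ at $v$ is at most

$$L_v=\frac{1-\varepsilon}{b_v}\sum_{u:\,uv\in F}x_{uv}Z_u.$$

Its mean is $\mathbb E[L_v]=(1-\varepsilon)\ell_v/b_v\le1-\varepsilon$. By (4) and the bound $\kappa$ on the entries of $x_F$,

$$\mathrm{Var}(L_v)\le\frac1{\varepsilon^2}\cdot\ell_v\cdot\kappa\cdot\frac3{\varepsilon^2}.$$

Every real $y$ satisfies $(y-\varepsilon)^+\le y^2/(4\varepsilon)$. Taking $y=L_v-\mathbb E[L_v]$ gives

$$\mathbb E[(L_v-1)^+]\le\frac{3\kappa\ell_v}{4\varepsilon^5}.$$

Decrease $z$ at each overloaded vertex in turn, until it becomes a fractional matching $z'$. The expected loss of weight is at most

$$W\sum_v\frac{3\kappa\ell_v}{4\varepsilon^5}\le\frac\varepsilon2\,w(M).$$

Therefore $\mathbb E[w(z')]\ge(1-\varepsilon)w(x_F)-\varepsilon w(M)$.

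**Putting the two parts together.** By Lemma 2.1, the support of $z'$ contains a matching of weight at least $(1-\varepsilon)w(z')$. Its union with the selected edges is a matching in $F\cup R$. Hence

$$\mathbb E[\nu(F\cup R)]\ge(1-\varepsilon)^2w(x)-\varepsilon w(M)\ge(2/3-4\varepsilon)\,w(M).\qquad∎$$

## Appendix B. Proof of Lemma 5.2

Order the late edges by independent random keys, assigned in advance to all possible edges. Fix these keys and the algorithm's random bits. Both are independent of everything else, so it suffices to bound $\Pr[\mathcal E]$ for each fixed choice.

Let $\Pi$ be the memory state after the early edges, together with the number of early edges. It has $b=o(rt)$ bits. Let $A_j\in\{0,1\}^r$ indicate the early edges of $M_j$, and let $Y$ indicate the early pendant edges. The late edges are determined by $(J,Y,\Lambda)$. So the output is a function of $(\Pi,J,Y,\Lambda)$.

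The index $J$ is independent of $(A_1,\dots,A_t,Y,\Pi)$, and the vectors $A_j$ are independent given $Y$. Therefore

$$I(A_J;\Pi\mid J,Y)=\frac1t\sum_jI(A_j;\Pi\mid Y)\le\frac1t\,I(A_1,\dots,A_t;\Pi\mid Y)\le\frac bt.$$

Given $(J,A_J)$, the set $\Lambda$ is independent of $(Y,\Pi)$. Hence

$$I(A_J;\Pi\mid J,Y,\Lambda)\le I(A_J,\Lambda;\Pi\mid J,Y)=I(A_J;\Pi\mid J,Y)\le\frac bt.\tag{5}$$

Let $\mathcal P$ be the joint law of $(A_J,\Pi,J,Y,\Lambda)$. Let $\mathcal Q$ be the law with the same marginals on $(A_J,J,Y,\Lambda)$ and on $(\Pi,J,Y,\Lambda)$, under which $A_J$ and $\Pi$ are independent given $(J,Y,\Lambda)$. The left-hand side of (5) is the divergence $D(\mathcal P\,\|\,\mathcal Q)$.

Under $\mathcal Q$, condition on $(\Pi,J,Y,\Lambda)$. This fixes the output. Each edge of $M_J\setminus\Lambda$ is then early, independently, with probability

$$\rho=\frac{(1-\delta)\tau}{(1-\delta)\tau+\delta}<1.$$

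Thus $\mathcal Q(\mathcal E)\le\rho^{\delta r}$. Applying the data-processing inequality to the indicator of $\mathcal E$ gives

$$\frac bt\ge D(\mathcal P\,\|\,\mathcal Q)\ge\mathcal P(\mathcal E)\log_2\frac1{\mathcal Q(\mathcal E)}-1.$$

We conclude that

$$\Pr[\mathcal E]\le\frac{b/t+1}{\delta r\log_2(1/\rho)}=o(1).\qquad∎$$
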